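# WalkSAT is linear on random 2-SAT, even at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenbrink, Coja-Oghlan, Cooper, Götte, Hintze and Zakharov showed that WalkSAT solves a random 2-CNF with $n$ variables and clause density $\alpha<1$ in linear expected time, with a constant that diverges as $\alpha\to1$. We prove a bound of $Cn$ flips with an absolute constant $C$. The bound holds at every density, including the entire critical window, provided that the formula is satisfiable. Moreover, the number of flips divided by $n$ converges to a deterministic limit $\tau(\alpha)$, and $\tau$ is finite and continuous on the closed interval $[0,1]$.

## 1. Introduction

### 1.1. Background and motivation

Random formulas near the satisfiability threshold are a standard source of difficult inputs. It is therefore natural to ask whether a given algorithm slows down as the threshold is approached. We answer this question for WalkSAT on random 2-SAT. The algorithm starts from the all-true assignment. As long as some clause is violated, it selects a violated clause uniformly at random and flips one of its two variables, again chosen uniformly.

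Papadimitriou [12] proved that $O(n^2)$ flips suffice in expectation on any satisfiable 2-CNF with $n$ variables. Random 2-CNFs have their satisfiability threshold at clause density $\alpha=1$ [5, 8]. For each fixed $\alpha<1$, Berenbrink et al. [3] obtained a linear running time, which settled a question of Alekhnovich and Ben-Sasson [2]. Their theorem bounds the expected number of flips by $Cn/(1-\alpha)^2$, and they ask for the true dependence on $\alpha$. Their result does not apply at the threshold, where we know of no earlier bound below $O(n^2)$.

We show that there is no slowdown beyond a constant factor.

### 1.2. The main result

Let $\boldsymbol\Phi=\boldsymbol\Phi_{n,m}$ consist of $m$ independent uniformly random clauses, each on two distinct variables from $x_1,\dots,x_n$. Repeated clauses are kept and counted with multiplicity. Let $T$ be the number of flips that WalkSAT makes before it reaches a satisfying assignment. We write 'w.h.p.' for 'with probability tending to one as $n\to\infty$'.

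**Theorem 1.1.** *There is an absolute constant $C$ such that for every sequence $m=m(n)$, w.h.p. either $\boldsymbol\Phi$ is unsatisfiable or*
$$\mathbb E[T\mid\boldsymbol\Phi]\le Cn .$$

For $m/n\to\alpha<1$ the formula is satisfiable w.h.p., so the theorem removes the factor $(1-\alpha)^{-2}$ from the bound of [3]. It also covers the critical window $m=n+O(n^{2/3})$, where the probability of satisfiability is bounded away from zero [4].

We deduce Theorem 1.1 from a law of large numbers.

**Theorem 1.2.** *There is a continuous function $\tau:[0,1]\to[0,\infty)$ with the following property. If $m/n\to\alpha\in[0,1]$ and $\varepsilon>0$, then w.h.p. either $\boldsymbol\Phi$ is unsatisfiable or*
$$\mathbb E\Big[\,\big|T/n-\tau(\alpha)\big|\ \Big|\ \boldsymbol\Phi\Big]\le\varepsilon .$$

Equation (2.3) below expresses $\tau$ in terms of a Galton–Watson formula. It shows that $\tau(\alpha)\ge\alpha e^{-4\alpha}/4$. Hence the order $n$ in Theorem 1.1 is optimal at every density $\alpha\in(0,1]$.

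### 1.3. Preliminaries and notation

The variable underlying a literal $u$ is $|u|$. A clause $u\vee v$ gives rise to two *arcs*, $\neg u\to v$ and $\neg v\to u$. An arc is *violated* if its tail is true and its head is false, that is, if its clause is violated. A *walk* is a sequence of consecutive arcs, and its length is the number of arcs. A *path* is a walk whose literals have pairwise distinct variables.

Let $L(u)$ be the set of literals reachable from $u$, including $u$ itself. The *height* $H(u)\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of the walks starting at $u$. By contraposition, $H(\neg u)$ is the supremum of the lengths of the walks ending at $u$. An arc $u\to v$ implies $H(u)\ge H(v)+1$.

The *level* of a clause $u\vee v$ is $\min\{H(u),H(v)\}$. We write $A_h$ for the set of clauses of level at least $h$.

Bollobás, Borgs, Chayes, Kim and Wilson [4, Theorem 1.1] proved that a uniformly random formula with $n+\lambda n^{2/3}$ distinct clauses is satisfiable with probability $\exp(-\Theta(\lambda^3))$, for $\lambda_0\le\lambda\le\varepsilon_0n^{1/3}$ and suitable constants $\lambda_0,\varepsilon_0>0$. Among $O(n)$ random clauses the expected number of repetitions is $O(1)$. So $\boldsymbol\Phi$ is unsatisfiable w.h.p. if $m>n+n^{2/3}\log n$. From now on we therefore assume that $n$ is large and
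$$1\le m\le n+n^{2/3}\log n,\qquad\text{and we set}\qquad h_0=\lfloor n^{1/3}/\log n\rfloor,\quad \delta=1/200 .$$
Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise.

## 2. Proof strategy

We run WalkSAT in continuous time and sort the clauses by level. A linear potential bounds the work spent on clauses of level $h$ by the number of false literals at the ends of walks of length $h$. At the threshold this number is initially of order $n/h$, and summing over $h$ only gives $n\log n$. The main step is to show that by time $\sqrt h$ the number has dropped to $O(n/h^{1+\delta})$, which is summable.

### 2.1. Continuous time and closed sets

Give each of the two literals of each clause an independent Poisson clock of rate $1/2$. When a clock rings and its clause is violated, the corresponding literal is set to true, and we say that the clause *fires*. Let $\sigma_t$ be the assignment at time $t$. The jump chain of this process is WalkSAT. The same change of time appears in the physics analysis of Semerjian and Monasson [13].

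Let $N_A(s,t)$ count the firings of clauses from $A$ during $(s,t]$. We omit $A$ when it comprises all clauses, so that $T=N(0,\infty)$. We write $\mathbb E_\Phi$ and $\mathbb P_\Phi$ when the formula $\Phi$ is fixed and only the clocks are random.

Each violated clause fires at rate one. So the expected number of firings of a clause equals the expected time for which it is violated. For a function $f$ of the assignment, the *drift* of $f$ at a violated clause is the average change of $f$ over the two possible flips. By Dynkin's formula, $f(\sigma_t)$ minus the time integral of the sum of these drifts is a martingale. We will repeatedly use the observation behind Papadimitriou's theorem.

**Fact 2.1** ([12]). *If a clause is violated by $\sigma$ and satisfied by $\sigma'$, then at least one of its two flips decreases the Hamming distance from $\sigma$ to $\sigma'$.*

Call a set $S$ of literals *closed* if no arc leaves it. Let $\partial S$ be the set of clauses that have an arc entering $S$ from outside. Let $F_t(S)$ be the number of literals in $S$ that are false at time $t$.

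**Lemma 2.2.** *For every formula $\Phi$, every initial assignment, every closed set $S$ and all $s\le t<\infty$,*
$$\mathbb E_\Phi N_{\partial S}(s,t)\le 2\,\mathbb E_\Phi[F_s(S)-F_t(S)].$$
*In particular, $\mathbb E_\Phi F_t(S)$ is non-increasing in $t$, and $\mathbb E_\Phi N_{\partial S}(s,\infty)\le2\,\mathbb E_\Phi F_s(S)\le 2|S|$.*

*Proof.* The drift of $F(S)$ at a violated clause $u\vee v$ is
$$-\tfrac12\big(\mathbf 1_S(v)-\mathbf 1_S(\neg u)\big)-\tfrac12\big(\mathbf 1_S(u)-\mathbf 1_S(\neg v)\big).$$
Both brackets are non-negative because $S$ is closed. One of them equals $1$ if the clause lies in $\partial S$. ∎

We apply the lemma to the closed sets
$$S_h=\{u:H(\neg u)\ge h\},\qquad\text{and we let}\qquad Z_t(h)=F_t(S_h).$$
If $u\vee v$ is a clause and $H(u)=j<\infty$, then $H(\neg v)\ge j+1$. Hence the arc $\neg u\to v$ enters $S_{j+1}$. Consequently,
$$\text{every clause of finite level $j$ belongs to }\partial S_{j+1}.\tag{2.1}$$

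### 2.2. The ends of long walks become true

The first estimate concerns only the formula. We prove it in Section 3.

**Proposition 2.3.** *For $1\le h\le h_0$ we have $\mathbb E|A_h|=O(n/h^2)$.*

The second estimate is the heart of the paper. We prove it in Section 4.

**Proposition 2.4.** *For $1\le h\le h_0$ we have $\mathbb E Z_{\sqrt h}(h)=O(n/h^{1+\delta})$.*

The idea is as follows. Take two false literals $z,z'$ at the ends of long walks, and add the clause $\neg z\vee\neg z'$. This clause is rarely violated, so it hardly disturbs the process. However, it joins the two walks into a long path on which a false literal precedes a true one.

Flips caused by the clauses of a path never create a false–true pair of neighbours on that path, and they quickly destroy all but one such pair. So these pairs are rare. Since the added clause is distributed like any other clause, pairs $z,z'$ must be rare as well.

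### 2.3. The expected running time

We call $A_{h_0}$ the *core*. It contains all clauses that lie on directed cycles.

**Corollary 2.5.**

1. *For $1\le h\le h_0$ we have $\mathbb E N_{A_h\setminus A_{h_0}}(0,\infty)=O(nh^{-\delta})$. The expected total number of firings outside the core is $O(n)$.*
2. *W.h.p., either $\boldsymbol\Phi$ is unsatisfiable or $\mathbb E_{\boldsymbol\Phi}N_{A_{h_0}}(0,\infty)\le n^{1-\delta/4}$.*

*Proof.* (1) Let $1\le g\le h_0$ and consider the clauses with level in $[g,2g)$. Up to time $\sqrt g$ they fire at most $\sqrt g\,\mathbb E|A_g|=O(ng^{-3/2})$ times in expectation. By (2.1), Lemma 2.2 and Proposition 2.4, the expected number of their later firings is at most
$$\sum_{j=g}^{2g-1}2\,\mathbb EZ_{\sqrt g}(j+1)\le 2g\,\mathbb EZ_{\sqrt g}(g)=O(ng^{-\delta}).$$
Now sum over $g=h,2h,4h,\dots$ up to $h_0$. The clauses of level $0$ lie in $\partial S_1$ and contribute at most $4n$.

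(2) Fix a formula with a satisfying assignment $\sigma^*$. Let $W$ be the set of variables of core clauses, and let $k=|W|\le2|A_{h_0}|$. Both literals of any variable in $W$ have height at least $h_0$. Hence a non-core clause $u\vee v$ with $|v|\in W$ has $H(u)<h_0$, and its arc $\neg u\to v$ enters $S_{h_0}$.

Let $X$ count the variables of $W$ on which the current assignment differs from $\sigma^*$, and let $f=k^2-(k-X)^2\in[0,k^2]$. By Fact 2.1, the drift of $f$ at a violated core clause is at most $-1$. Any other clause that affects $f$ lies in $\partial S_{h_0}$ and changes $f$ by at most $2k$. With $t=\sqrt{h_0}$, Lemma 2.2 thus gives
$$\mathbb E_\Phi N_{A_{h_0}}(0,\infty)\le t|A_{h_0}|+k^2+4k\,\mathbb E_\Phi Z_t(h_0).\tag{2.2}$$
By Propositions 2.3 and 2.4 and Markov's inequality, w.h.p.
$$|A_{h_0}|\le n^{1/3}\log^3n\qquad\text{and}\qquad\mathbb E_{\boldsymbol\Phi}Z_t(h_0)\le n^{2/3-\delta/3}\log^3n .$$
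In this case (2.2) is $O(n^{1-\delta/3}\log^6n)$. ∎

To obtain a limit, we show in Section 5 that almost all flips occur within bounded time.

**Proposition 2.6.** *For every $\varepsilon>0$ there are constants $t_\varepsilon,C_\varepsilon$ such that the following holds for large $n$. There is a function $\Xi=\Xi(\boldsymbol\Phi)\ge0$ with $\mathbb E\,\Xi\le\varepsilon n$ and*
$$\mathbb E_{\boldsymbol\Phi}N(t_\varepsilon,t)\le\Xi+C_\varepsilon\,\mathbb E_{\boldsymbol\Phi}N_{A_{h_0}}(0,t)\qquad\text{for all }t\in[t_\varepsilon,\infty].$$

Over bounded times the process is governed by the local structure of the formula. Define a random formula $\mathbb T_\alpha$, starting from a root clause $o$ on two variables. Each variable receives a $\mathrm{Po}(2\alpha)$ number of further clauses, each of which contains one new variable, and the construction continues recursively. All signs are independent and uniform. Section 6 shows that the process is well defined on $\mathbb T_\alpha$. Set
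$$\tau_t(\alpha)=\alpha\,\mathbb E\,N_{\{o\}}(0,t),\qquad\tau(\alpha)=\alpha\,\mathbb E\,N_{\{o\}}(0,\infty).\tag{2.3}$$
The root is isolated and initially violated with probability $e^{-4\alpha}/4$. This gives the lower bound on $\tau$ stated after Theorem 1.2.

**Proposition 2.7.** *For each $t<\infty$ the function $\tau_t$ is finite and continuous on $[0,1]$. If $m/n\to\alpha\in[0,1]$, then $\mathbb E|N(0,t)/n-\tau_t(\alpha)|\to0$.*

*Proof of Theorem 1.2.* For fixed $t<\infty$, Proposition 2.3 gives $\mathbb EN_{A_{h_0}}(0,t)\le t\,\mathbb E|A_{h_0}|=o(n)$. Take expectations in Proposition 2.6 along any sequence with $m/n\to\alpha$ and apply Proposition 2.7. This yields
$$\tau_t(\alpha)-\tau_{t_\varepsilon}(\alpha)\le\varepsilon\qquad\text{for all }\alpha\in[0,1]\text{ and }t_\varepsilon\le t<\infty .$$
Hence $\tau_t\uparrow\tau$ uniformly on $[0,1]$, and so $\tau$ is finite and continuous.

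Now let $m/n\to\alpha$ and $\eta>0$. Apply Proposition 2.6 with $\varepsilon=\eta^2$ and $t=\infty$. Then $\Xi\le\eta n$ with probability at least $1-\eta$. Together with Corollary 2.5(2) and Proposition 2.7, this shows that with probability at least $1-\eta-o(1)$, either $\boldsymbol\Phi$ is unsatisfiable or
$$\mathbb E_{\boldsymbol\Phi}|T/n-\tau(\alpha)|\le\mathbb E_{\boldsymbol\Phi}\big|N(0,t_\varepsilon)/n-\tau_{t_\varepsilon}(\alpha)\big|+\eta^2+\eta+o(1)\le\eta^2+2\eta .$$
Since $\eta$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 1.1.* Let $C=1+\max_{[0,1]}\tau$. Every subsequence has a further subsequence along which either $m>n+n^{2/3}\log n$ or $m/n$ converges to some $\alpha\in[0,1]$. In the first case $\boldsymbol\Phi$ is unsatisfiable w.h.p. In the second case Theorem 1.2 applies with $\varepsilon=1$. ∎

### 2.4. Discussion

The closest earlier work is [3]. Its authors observe that once all of $L(u)$ is true it stays true, and that $O(|L(u)|^2)$ flips are spent on $L(u)$ when $u$ is true in some satisfying assignment. They then sum over the variables. Lemma 4.1 below is a version of these observations, and (2.2) adapts the argument of [12] in a similar spirit.

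A sum of this kind cannot stay linear at the threshold. For fixed $\alpha<1$, the size $|L(u)|$ converges in distribution to the total progeny of a $\mathrm{Po}(\alpha)$ branching process, whose second moment is $(1-\alpha)^{-3}$. (For this reason the summation in [3] appears to yield the exponent $3$ rather than $2$. We use no estimate from [3], and Theorem 1.1 implies its main theorem as stated.)

Lemma 2.2 uses a potential that is linear in the assignment, as do the 'terminators' of [2]. The device of adding one clause between two literals of a special kind also drives the analysis of the critical window in [4], where it is applied to the static 'spine'. Here we apply it to a set of literals determined by the dynamics. Lemma 4.2 uses the basic coupling familiar from interacting particle systems. Links between such systems and WalkSAT have been studied for XORSAT in [10]. The Galton–Watson description of the local structure of random 2-SAT is standard; see, e.g., [1].

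Semerjian and Monasson [13] predicted a running time of the form $\tau(\alpha)n$ and computed the first terms of an expansion in $\alpha$ by non-rigorous methods. The simulations in [3] also suggest concentration. Theorem 1.2 confirms that the limit exists and shows that it stays finite at $\alpha=1$. For $k$-SAT with large $k$ the picture is different: WalkSAT is fast at low densities [6], but takes exponential time well below the threshold [7].

We do not obtain a closed form for $\tau$ or a useful numerical bound on $\tau(1)$. We have also made no attempt to optimise $\delta$.

## 3. Proof of Proposition 2.3

In this section we work with the Poissonised formula $\hat\Phi=\boldsymbol\Phi_{n,M}$, where $M\sim\mathrm{Po}(m)$. Each of the $2n(n-1)$ possible unordered clauses occurs in $\hat\Phi$ an independent $\mathrm{Po}(\mu)$ number of times. Here
$$\mu=\frac m{2n(n-1)},\qquad\text{and we let}\qquad\beta=2n\mu\le1+2n^{-1/3}\log n .$$
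Thus $\beta^k=O(1)$ for $k=O(h_0)$.

We use two standard tools.

- *Harris's inequality* [9]: under a product measure, two increasing events, or two decreasing events, are non-negatively correlated.
- *The Mecke formula* [11, Chapter 4]: for $f\ge0$,
$$\mathbb E\sum_{a_1,\dots,a_k}f(\hat\Phi,a_1,\dots,a_k)=\mu^k\sum_{c_1,\dots,c_k}\mathbb Ef(\hat\Phi+c_1+\dots+c_k,\,c_1,\dots,c_k).$$
 The left sum runs over tuples of distinct clause occurrences in $\hat\Phi$, and the right sum over tuples of possible clauses. We call $c_1,\dots,c_k$ the *planted* clauses.

Let $U$ be a set of variables and let $u$ be a literal with $|u|\in U$. A *$(U,h)$-arm* from $u$ is a walk $u=v_0\to v_1\to\dots\to v_k$ with $1\le k\le h$ such that

- the variables $|v_1|,\dots,|v_{k-1}|$ are distinct and lie outside $U$, and
- $k=h$ or $|v_k|\in U\cup\{|v_1|,\dots,|v_{k-1}|\}$.

The arcs of an arm belong to distinct clauses. Let $\mathcal E_h(u,U)$ be the increasing event that such an arm exists. By truncating walks we see that $H(u)\ge h$ implies $\mathcal E_h(u,U)$, and that $\mathcal E_h(u,U)$ implies $\mathcal E_h(u,U')$ for $U'\supseteq U$. Furthermore,
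$$\text{every clause of a $(U,h)$-arm from $u$ contains $\neg u$ or a variable outside $U$.}\tag{3.1}$$

**Lemma 3.1.** *Let $1\le h\le h_0$, and let $u,u',u''$ be literals on distinct variables of $U$.*

1. *If $|U|\le3h_0$, then $\mathbb P[\mathcal E_h(u,U)]=O(1/h)$.*
2. *If $|U|\le2h_0$, then $\mathbb P[\mathcal E_h(u,U)\cap\mathcal E_h(u',U)]=O(1/h^2)$.*
3. *If $|U|\le h_0$ and $1\le r\le\sqrt h$, then $\mathbb P[\mathcal E_h(u,U)\cap\mathcal E_h(u',U)\cap\mathcal E_r(u'',U)]=O(1/(h^2r))$.*

*Proof.* (1) The expected number of arms that end in $U$ or at a repeated variable is at most
$$\sum_{k\le h}\beta^{k-1}\cdot2(|U|+h)\mu=O(hh_0/n)=O(1/h).$$
All other arms are paths of length $h$. We bound their probability as in Kolmogorov's estimate for critical branching processes.

Let $q_k$ be the probability that a path of length $k$ starts at a given literal. A path of length $k+1$ from $u$ consists of an arc $u\to v$ and a path of length $k$ from $v$ that avoids $|u|$. For each $v$, the existence of both is an increasing event of probability at most $\mu q_k$. With $\xi=\beta q_k\le1.1$, Harris's inequality and the Bonferroni inequalities give
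$$q_{k+1}\le1-(1-\mu q_k)^{2n}\le\xi-\xi^2/4\le\frac{\xi}{1+\xi/4}.$$
Thus $1/q_{k+1}\ge1/(\beta q_k)+1/4$. Hence $1/q_h\ge\frac14\sum_{j<h}\beta^{-j}=\Omega(h)$.

(2) The probability that some arm from $u$ ends at the variable $|u'|$ is at most $\sum_{k\le h}2\mu\beta^{k-1}=O(h/n)=O(1/h^2)$.

List all other potential arms from $u$ in a fixed order, and condition on $P$ being the first one that is present. Let $U'$ consist of $U$ and the variables of $P$. By (3.1), the event $\mathcal E_h(u',U')$ does not depend on the clauses of $P$. On the remaining clauses the conditioning is a decreasing event. By Harris's inequality and (1), the conditional probability of $\mathcal E_h(u',U)\subseteq\mathcal E_h(u',U')$ is therefore $O(1/h)$. The probability that any listed arm is present is also $O(1/h)$, by (1).

(3) Argue in the same way, beginning with the arm from $u''$. Some $(U,r)$-arm from $u''$ ends at $|u|$ or $|u'|$ with probability $O(r/n)=O(1/(h^2r))$. One of the other arms is present with probability $O(1/r)$. Condition on the first of them, add its variables to $U$, and apply Harris's inequality and (2). ∎

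Let $\pi=(u_0\to\dots\to u_\ell)$ be a path in any formula, and let $0<i<\ell$. A *side clause at $i$* is a clause that contains the variable $|u_i|$ and is not one of the $\ell$ clause occurrences of $\pi$. Write it as $u_i\vee v$ or $\neg u_i\vee v$. Its *weight* is $|L(v)|$ if every walk from $v$, including the trivial one, is a path that avoids the variables of $\pi$. Otherwise its weight is $\infty$. Let $K_i(\pi)$ be the total weight of the side clauses at $i$, and let $K(\pi)=\sum_{0<i<\ell}K_i(\pi)$.

We call $\pi$ an *$(\ell,h)$-bridge* if $H(\neg u_0)\ge h$ and $H(u_\ell)\ge h$.

**Lemma 3.2.** *Let $1\le h\le h_0$ and $1\le\ell,r\le h^{1/4}$. Put $\Lambda=\mu n^2/h^2$. With sums over the $(\ell,h)$-bridges of $\hat\Phi$,*
$$\mathbb E\sum_\pi1=O(\Lambda)\qquad\text{and}\qquad\mathbb E\sum_\pi\min\{K_i(\pi),r^2\}=O(\Lambda r)\quad\text{for }0<i<\ell .$$

*Proof.* Plant the path and let $U$ be its set of variables. This produces a factor of at most $(2n)^{\ell+1}\mu^\ell=O(\mu n^2)$. A bridge has $(U,h)$-arms from $\neg u_0$ and from $u_\ell$. By (3.1) these arms use no planted clause. So Lemma 3.1(2) gives the first bound.

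For the second bound, first consider side clauses at $i$ that have both variables on $\pi$. The expected number of paths together with such a clause is at most $4\ell\beta^{\ell+1}=O(\mu n\ell)$. They contribute $O(\mu n\ell r^2)=O(\Lambda r)$, because $\ell r\le h\le n/h^2$.

For any other side clause, with second literal $v$, let $U'=U\cup\{|v|\}$. If $\mathcal E_r(v,U')$ fails, then every walk from $v$ is a path of length less than $r$ that avoids $U$. Hence the minimum of the weight and $r^2$ is at most
$$r^2\,\mathbf 1\{\mathcal E_r(v,U')\}+\#\{\text{paths from $v$ of length less than $r$ that avoid }U\}.$$

For the first term, plant $\pi$ and the side clause. The side clause produces a factor of at most $4n\mu=O(1)$. By (3.1) and Lemma 3.1(3), the contribution is $r^2\cdot O(\mu n^2/(h^2r))=O(\Lambda r)$.

For the second term, plant the path from $v$ as well. If it has length $k$, this produces a further factor of at most $\beta^k=O(1)$. Apply (3.1) and Lemma 3.1(2) to the set of all planted variables. Each $k<r$ then contributes $O(\Lambda)$. ∎

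*Proof of Proposition 2.3.* Each arc of a clause in $A_h$ is a $(1,h)$-bridge. So Lemma 3.2 gives $\mathbb E|A_h|=O(n/h^2)$ in $\hat\Phi$. Couple $\boldsymbol\Phi$ and $\hat\Phi$ as initial segments of one sequence of random clauses. The event $M\ge m$ is independent of $\boldsymbol\Phi$ and has probability at least $1/2$. Since adding clauses cannot decrease $|A_h|$, the bound transfers to $\boldsymbol\Phi$. ∎

## 4. Proof of Proposition 2.4

We begin with three lemmas that hold for any formula $\Phi$.

**Lemma 4.1.** *Once all literals of $L(z)$ are true, they remain true. If $H(z)<\infty$, then the expected total time during which $z$ is true while some literal of $L(z)$ is false is at most $2|L(z)|^2$.*

*Proof.* A true literal $u$ can become false only if some arc $u\to v$ has a false head. This proves the first claim.

For the second claim, choose a spanning tree of $L(z)$ directed away from $z$. At the times in question, some arc $u\to v$ of this tree is violated. As $L(z)$ contains no cycle, this arc enters the closed set $L(v)$. By Lemma 2.2, each tree arc is violated for an expected time of at most $2|L(v)|\le2|L(z)|$. ∎

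**Lemma 4.2.** *Obtain $\Phi^+$ from $\Phi$ by adding clauses. Run the two processes $\sigma,\sigma^+$ from the same assignment, with the same clocks on the clauses of $\Phi$. Let $D_t$ be the Hamming distance between $\sigma_t$ and $\sigma_t^+$. Then*
$$D_t-\int_0^t\#\{\text{added clauses violated by }\sigma_s\}\,ds$$
*is a supermartingale.*

*Proof.* A clause of $\Phi$ that is violated by both assignments causes the same flip in both, which leaves $D$ unchanged. If a clause can fire in one process and is satisfied by the other assignment, then the drift of $D$ at this clause is non-positive by Fact 2.1. The only remaining case is an added clause violated by both assignments. It increases $D$ by one at rate one. ∎

A path $\pi=(u_0\to\dots\to u_\ell)$ has a *mark* at $k\in\{1,\dots,\ell-2\}$ if $u_k$ is false and $u_{k+1}$ is true. Let $Y_t(\pi)$ be the number of marks at time $t$.

**Lemma 4.3.** *For every path $\pi$ of length $\ell$ and every $t>0$,*
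$$\frac1t\int_0^t\mathbb E_\Phi Y_s(\pi)\,ds\le1+\frac{\ell^4(1+2K(\pi))}t .$$

*Proof.* We may assume that $K(\pi)<\infty$. A side clause with second literal $v$ then lies in $\partial L(v)$. By Lemma 2.2, the side clauses fire at most $2K(\pi)$ times in expectation.

A firing of a clause of $\pi$ never creates a mark. Indeed, it either makes $u_{k+1}$ true while $u_k$ is true, or makes $u_k$ false while $u_{k+1}$ is false.

For $1\le i<j\le\ell-2$ define
$$\psi_{ij}=\mathbf 1\{\text{marks at $i$ and at $j$}\}\cdot\sum_{k=i+1}^j(k-i)\,\mathbf 1\{u_k\text{ is false}\}\in[0,\ell^2].$$
If one of the two marks is missing, then the clauses of $\pi$ leave $\psi_{ij}$ at zero.

Suppose that both marks are present. Then $u_{i+1}$ is true and $u_j$ is false, so some arc $u_k\to u_{k+1}$ with $i<k<j$ is violated. When such an arc fires, the sum changes by $k-i$ or by $-(k+1-i)$, and the indicator cannot increase. So the drift of $\psi_{ij}$ at this clause is at most $-1/2$. The arcs at the two marks are satisfied. The remaining arcs of $\pi$ do not affect the sum, so they cannot increase $\psi_{ij}$.

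A side clause changes $\psi_{ij}$ by at most $\ell^2$, and no other clause affects it. Hence the expected total time during which both marks are present is at most $2\ell^2(1+2K(\pi))$. Sum over the at most $\ell^2/2$ pairs $i<j$ and use $Y\le1+\binom Y2$. ∎

We now carry out the argument outlined in Section 2.2. Let $h\le h_0$ be large enough that $y=\lfloor h^{1/100}\rfloor\ge4$, and set
$$w=y^5,\qquad\ell=y^6,\qquad t_*=y^{40},\qquad I=\{w,\dots,\ell-w-1\}.$$
Let $\boldsymbol t$ be uniform on $[0,t_*]$ and independent of everything else.

Given a formula $\Phi$, fix for each $z\in S_{2h}$ the final segment $z_\ell\to\dots\to z_1\to z_0=z$ of some walk of length $2h$ that ends at $z$. Then $H(\neg z_j)\ge h$ for all $j\le\ell$.

Let $z,z'\in S_{2h}$ have distinct variables, and let $\Phi^+=\Phi+(\neg z\vee\neg z')$. This formula contains the walk
$$z_\ell\to\dots\to z_0\to\neg z'_0\to\dots\to\neg z'_\ell .\tag{4.1}$$
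Call the ordered pair $(z,z')$ *proper* if $|z|\neq|z'|$ and (4.1) is a path. For a proper pair and $i\in I$, let $\pi_i=(u_0\to\dots\to u_\ell)$ be the segment of (4.1) with $u_i=z$ and $u_{i+1}=\neg z'$. It is an $(\ell,h)$-bridge of $\Phi^+$.

For a path $\pi$ of length $\ell$ in a formula $\Psi$, let $p_i(\Psi,\pi)$ be the probability that, in the process on $\Psi$ at time $\boldsymbol t$, the path has a mark at some $k$ with $|k-i|<w$. Define
$$\varphi_i(\Psi,\pi)=\begin{cases}9/y+p_i(\Psi,\pi)&\text{if }K(\pi)\le y^{14}\text{ and }K_i(\pi)\le y^2,\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 4.4.** *For every proper pair $(z,z')$ and every $i\in I$,*
$$\mathbb P_\Phi[z\text{ and }z'\text{ are false at time }\boldsymbol t]\le\varphi_i(\Phi^+,\pi_i).$$

*Proof.* We may assume that $K(\pi_i)\le y^{14}$ and $K_i(\pi_i)\le y^2$. For $j<w$, the literals $z_j=u_{i-j}$ and $\neg z'_j=u_{i+1+j}$ are interior to $\pi_i$.

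In $\Phi$, an arc leaving $z_j$ is either $z_j\to z_{j-1}$ or belongs to a side clause. The same holds for $z'_j$. Therefore in $\Phi$ all these literals have finite height, and
$$|L(z_j)|,\ |L(z'_j)|\le w+y^{14}\le2y^{14}\quad(j<w),\qquad|L(z)|\le1+y^2\le2y^2 .$$

Couple $\sigma$ and $\sigma^+$ as in Lemma 4.2. We split the event that $z$ and $z'$ are false under $\sigma_{\boldsymbol t}$ into three cases.

**Case 1: some $z_j$ or $z'_j$ with $j<w$ is true under $\sigma_{\boldsymbol t}$.** This literal is true, but it reaches one of the false literals $z,z'$. By Lemma 4.1, the probability of this case is at most $2w\cdot2(2y^{14})^2/t_*\le1/y$.

**Case 2: $D_{\boldsymbol t}\ge w$.** Let $\zeta$ be the first time at which all of $L(z)$ is true under $\sigma$. The added clause is violated by $\sigma$ only when $z$ is true. By Lemmas 4.1 and 4.2 and optional stopping,
$$\mathbb E D_{t\wedge\zeta}\le2(2y^2)^2=8y^4\qquad\text{for every }t .$$
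If $z$ is false at time $t$, then $\zeta>t$. So by Markov's inequality this case has probability at most $8y^4/w=8/y$.

**Case 3: neither of the above.** Then $z_0,\dots,z_{w-1}$ and $z'_0,\dots,z'_{w-1}$ are all false under $\sigma_{\boldsymbol t}$, and $D_{\boldsymbol t}<w$. So some $z_j$ and some $z'_{j'}$ with $j,j'<w$ are false under $\sigma^+_{\boldsymbol t}$ as well. This means that $u_{i-j}$ is false and $u_{i+1+j'}$ is true. Hence $\pi_i$ has a mark at some $k$ with $i-j\le k\le i+j'$. The probability of this is at most $p_i(\Phi^+,\pi_i)$. ∎

**Lemma 4.5.** *For the process on $\hat\Phi$ we have $\mathbb E[Z_{\boldsymbol t}(2h)^2]=O(n^2/(h^2y))$.*

*Proof.* The square counts the ordered pairs $z,z'\in S_{2h}$ that are both false at time $\boldsymbol t$.

We first bound the number of pairs that are not proper. At most $4n$ pairs share a variable. For any other such pair, the new arc $z\to\neg z'$ lies on a walk of length at most $2\ell+1$ that is not a path. A shortest such walk through this arc is a path together with one extra arc at one end, which repeats a variable. Its clauses are distinct.

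The expected number of walks of this shape with $k$ arcs in $\hat\Phi$ is at most $2(2n)^k(2k)\mu^k=4k\beta^k$. So in expectation $O(\beta\ell^3)$ arcs of $\hat\Phi$ lie on such a walk with $k\le2\ell+1$. By the Mecke formula, the expected number of pairs that are not proper is
$$4n+O(\beta\ell^3/\mu)=O(ny^{18})=O(n^2/(h^2y)),$$
where we used $n/h^2\ge h\ge y^{100}$.

For the proper pairs, fix $i\in I$. Apply Lemma 4.4, and then apply the Mecke formula to the clause of the arc $u_i\to u_{i+1}$. This gives
$$\mu\,\mathbb E\sum_{(z,z')\text{ proper}}\mathbb P_{\hat\Phi}[z,z'\text{ are false at time }\boldsymbol t]\le\mathbb E\sum_\pi\varphi_i(\hat\Phi,\pi),\tag{4.2}$$
where $\pi$ ranges over the $(\ell,h)$-bridges of $\hat\Phi$. The left side does not depend on $i$, so we may average the right side over $i\in I$.

Lemma 3.2, with $r=y$ and with $r=y^7$, shows that
$$\mathbb E\sum_\pi\mathbf 1\{K_i(\pi)>y^2\}\le y^{-2}\cdot O(\Lambda y)=O(\Lambda/y),$$
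$$\mathbb E\sum_\pi\mathbf 1\{K(\pi)>y^{14}\}\le y^{-14}\sum_{0<j<\ell}\mathbb E\sum_\pi\min\{K_j(\pi),y^{14}\}=O(\Lambda\ell/y^7)=O(\Lambda/y).$$
If $K(\pi)\le y^{14}$, then Lemma 4.3 gives $\mathbb E_{\hat\Phi}Y_{\boldsymbol t}(\pi)\le1+3y^{38}/t_*\le2$. Each mark is within distance less than $w$ of fewer than $2w$ indices. Hence for such $\pi$,
$$\frac1{|I|}\sum_{i\in I}p_i(\hat\Phi,\pi)\le\frac{4w}{\ell-2w}\le\frac8y .$$
The expected number of bridges is $O(\Lambda)$. So the average of the right side of (4.2) is $O(\Lambda/y)$. Dividing by $\mu$ completes the proof. ∎

*Proof of Proposition 2.4.* By Lemma 2.2, the expectation of $Z_t(2h)$ is non-increasing in $t$. So Lemma 4.5 and the Cauchy–Schwarz inequality show that in $\hat\Phi$,
$$\mathbb EZ_{t_*}(2h)\le\mathbb EZ_{\boldsymbol t}(2h)=O\big(n/(h\sqrt y)\big)=O(n/h^{1+\delta}).$$

Couple $\boldsymbol\Phi$ and $\hat\Phi$ as at the end of Section 3. On the event $M\ge m$, run the two processes as in Lemma 4.2. The set $S_{2h}$ of $\boldsymbol\Phi$ is then contained in that of $\hat\Phi$. Moreover, the expected Hamming distance at time $t_*$, given the formulas, is at most $t_*(M-m)$. Hence in $\boldsymbol\Phi$,
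$$\tfrac12\,\mathbb EZ_{t_*}(2h)\le O(n/h^{1+\delta})+t_*\sqrt m=O(n/h^{1+\delta}),$$
because $t_*\le h^{0.4}$ and $\sqrt n\le nh^{-3/2}$.

Finally, let $g\le h_0$ be large and put $h=\lfloor g/2\rfloor$. Then $S_g\subseteq S_{2h}$ and $t_*\le\sqrt g$. So $\mathbb EZ_{\sqrt g}(g)\le\mathbb EZ_{t_*}(2h)=O(n/g^{1+\delta})$. For bounded $g$ the claim follows from $Z_t(g)\le n$. ∎

## 5. Proof of Proposition 2.6

Fix constants $1\le h\le h'$ and $t_\varepsilon\geq1$, to be chosen below. Let $B_s$ be the set of clauses violated at time $s$. By Corollary 2.5(1) and Proposition 2.3, for large $n$,
$$\int_0^{t_\varepsilon}\mathbb E|B_s|\,ds=\mathbb EN(0,t_\varepsilon)\le O(n)+t_\varepsilon\,\mathbb E|A_{h_0}|=O(n).$$
So there is a deterministic time $s\le t_\varepsilon$ with $\mathbb E|B_s|=O(n/t_\varepsilon)$. Put
$$Q=\mathbb E_{\boldsymbol\Phi}N_{B_s\setminus A_{h'}}(s,\infty).$$

Call two clauses *adjacent* if they share a variable. Let $R_a$ be the number of clauses within distance $h'$ of the clause $a$. A random clause is adjacent to a given one with probability at most $4/n$. Counting connected sets of at most $2h'+1$ clauses that contain $a$ therefore gives $\mathbb ER_a^2=O_{h'}(1)$.

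A clause $a\notin A_{h'}$ contains a literal $u$ with $H(u)<h'$. Then $a\in\partial L(u)$, since $u$ lies on no cycle, and $|L(u)|\le2R_a$. Apply Lemma 2.2 conditionally on $\sigma_s$, and then the Cauchy–Schwarz inequality:
$$\mathbb EQ\le4\,\mathbb E\sum_{a\in B_s}R_a\le4\Big(\mathbb E|B_s|\cdot\mathbb E\sum_aR_a^2\Big)^{1/2}=O_{h'}\big(n/\sqrt{t_\varepsilon}\big).\tag{5.1}$$

Now let $t_\varepsilon\le t<\infty$, and let $D$ be the Hamming distance between $\sigma_s$ and $\sigma_t$. By Fact 2.1, the distance from $\sigma_s$ has non-positive drift at every clause outside $B_s$. Thus
$$\mathbb E_{\boldsymbol\Phi}D\le\mathbb E_{\boldsymbol\Phi}N_{B_s}(s,t)\le\mathbb E_{\boldsymbol\Phi}N_{A_{h'}}(0,t)+Q .$$
Further, $Z_s(j)-Z_t(j)\le D$ for every $j$. By (2.1) and Lemma 2.2, the clauses of level less than $h$ therefore fire at most $2h\,\mathbb E_{\boldsymbol\Phi}D$ times in expectation during $(s,t]$. Consequently,
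$$\mathbb E_{\boldsymbol\Phi}N(t_\varepsilon,t)\le\mathbb E_{\boldsymbol\Phi}N_{A_h}(0,t)+2h\,\mathbb E_{\boldsymbol\Phi}N_{A_{h'}}(0,t)+2hQ .$$
By monotone convergence this also holds for $t=\infty$. It is the desired inequality, with $C_\varepsilon=2h+1$ and
$$\Xi=\mathbb E_{\boldsymbol\Phi}N_{A_h\setminus A_{h_0}}(0,\infty)+2h\,\mathbb E_{\boldsymbol\Phi}N_{A_{h'}\setminus A_{h_0}}(0,\infty)+2hQ .$$
Corollary 2.5(1) and (5.1) give
$$\mathbb E\,\Xi/n=O(h^{-\delta})+O\big(h\,(h')^{-\delta}\big)+O_{h'}\big(h/\sqrt{t_\varepsilon}\big).$$
This is at most $\varepsilon$ if we choose first $h$, then $h'$ and finally $t_\varepsilon$ sufficiently large. ∎

## 6. Proof of Proposition 2.7

Fix $t$. For a clause $a$ let $N_a=N_{\{a\}}(0,t)$. Let $N_a^r$ be the same count when the process is run, with the same clocks, only on the clauses within distance $r$ of $a$. Both counts are bounded by the number of rings of the clocks of $a$, which is $\mathrm{Po}(t)$.

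A disagreement between the two processes can arise only at a ring of an omitted clause, or at a ring of a clause that already contains a disagreeing variable. Suppose that $N_a\ne N_a^r$. Tracing a disagreement back in time and erasing loops, we find distinct clauses $a=b_0,b_1,\dots,b_r$ such that consecutive ones are adjacent and $b_r,\dots,b_1$ ring in this order during $[0,t]$.

For a given sequence, the probability of such rings is at most $t^r/r!$. In $\boldsymbol\Phi$ the expected number of sequences is at most $(4m/n)^r\le5^r$. By the Cauchy–Schwarz inequality,
$$\mathbb E|N_a-N_a^r|\le\Big((t+t^2)\,\frac{(5t)^r}{r!}\Big)^{1/2}.\tag{6.1}$$
The right side tends to zero as $r\to\infty$.

In $\mathbb T_\alpha$ with $\alpha\le1$, the expected number of such sequences from the root is at most $4^r$. So the truncated processes almost surely stabilise at the root as $r\to\infty$, and likewise at every other clause. This defines the process on $\mathbb T_\alpha$. The bound (6.1) holds for the root $o$, uniformly in $\alpha\in[0,1]$.

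The law of the $r$-neighbourhood of $o$ is continuous in $\alpha$ in total variation, and $\mathbb E[(N_o^r)^2]\le t+t^2$. Thus $\alpha\,\mathbb EN_o^r$ is continuous in $\alpha$. By (6.1), so is its uniform limit $\tau_t(\alpha)$.

Finally, let $m/n\to\alpha$. If $\alpha=0$, then $\mathbb EN(0,t)\le mt=o(n)$ and we are done. Otherwise, the usual branching process approximation shows that the $r$-neighbourhoods of two fixed clauses of $\boldsymbol\Phi$ converge in distribution to two independent copies of the $r$-neighbourhood of $o$ in $\mathbb T_\alpha$. All moments of $N_a^r$ are bounded. So the first two moments of $m^{-1}\sum_aN_a^r$ converge to $\mathbb EN_o^r$ and $(\mathbb EN_o^r)^2$, and hence
$$\frac1n\sum_aN_a^r\to\alpha\,\mathbb EN_o^r\qquad\text{in }L^1 .$$
Since $N(0,t)=\sum_aN_a$, the assertion follows from (6.1) by letting $r\to\infty$. ∎
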